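\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\title[The equivalence problem for solitons]{The equivalence problem for solitons of the\\ mean curvature flow and minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 58A15, 53A20}
\keywords{mean curvature flow, solitons, Monge-Amp\`ere systems, equivalence problem, Weyl structures, projective duality}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Theorem \ref{global}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pol}{\mathsf{p}}
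\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dev}{dev}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $(M,g)$ be an oriented Riemannian manifold and $\X$ a vector field. We solve the equivalence problem for the differential system of $n$-dimensional $\X$-pseudosolitons, for all $n\geq 2$ and in every codimension: two such systems are equivalent if and only if the underlying Weyl structures are isomorphic. We also find all equivalences. Apart from point transformations there are only two local types, both for minimal surfaces in dimension three: the addition of a minimal surface in flat space, and projective duality between metrics with minimal planes. The second type extends Lawson's polar map to every metric on $S^3$ with minimal equators.
\end{abstract}

\maketitle

\section{Introduction}

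A family of immersions $\Sigma^n\to M^{n+q}$ into a Riemannian manifold $(M,g)$ moves by mean curvature flow if its normal velocity is the mean curvature vector $\HH$, taken here to be $1/n$ times the trace of the second fundamental form. The family is a soliton if it is swept out by the flow of a Killing field $-\X$. Its members then satisfy
\begin{equation}\label{soli}
\HH+\X^{\perp}=0 .
\end{equation}
Following Hungerb\"uhler and Mettler~\cite{HM}, we allow $\X$ to be any vector field and call the solutions of \eqref{soli} \emph{$\X$-pseudosolitons}. They are the minimal submanifolds of the Weyl connection
$$
\nabla_YZ=D_YZ+g(Y,Z)\X-g(\X,Y)Z-g(\X,Z)Y,
$$
where $D$ is the Levi-Civita connection. This connection is unchanged by the \emph{gauge change} $(g,\X^\flat)\mapsto(e^{-2u}g,\X^\flat-\d u)$. In particular, the pseudosolitons of a gradient field are minimal for a conformal metric, a correspondence which goes back to Smoczyk~\cite{Smo}.

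\begin{definition}
An \emph{isomorphism} from $(M,g,\X)$ to $(M',g',\X')$ is a diffeomorphism $\chi:M\to M'$ such that $\chi^*g'=e^{-2u}g$ and $\chi^*\X'^\flat=\X^\flat-\d u$ for some function $u$. In other words, it is an isomorphism of Weyl structures.
\end{definition}

Equation \eqref{soli} is encoded by a differential ideal $\M_{g,\X}$ on the bundle $U$ of oriented tangent $n$-planes. For hypersurfaces it is a Monge-Amp\`ere system. Two such ideals are \emph{equivalent} if a diffeomorphism $U\to U'$ identifies them. Every isomorphism $\chi$ induces the equivalences $P\mapsto\pm\chi_*P$, where $-P$ is the plane $P$ with the opposite orientation. We call these \emph{point equivalences}. A general equivalence need not cover any map $M\to M'$.

The main theorem of~\cite{HM} says that, for $q=1$ and $n\geq2$, the system $\M_{g,\X}$ is equivalent to some minimal hypersurface system if and only if $\X$ is a gradient. Its proof does not determine the second metric or the equivalence, and it does not compare two non-gradient fields. Verpoort~\cite{Ver} showed that a diffeomorphism of Riemannian $3$-manifolds which preserves minimal surfaces is a homothety. The general theory of contact invariants of Monge-Amp\`ere systems is developed by Bryant, Griffiths and Grossman~\cite{BGG}.

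There is a classical equivalence which is not a point equivalence. The \emph{polar map} $\pol(x,\nu)=(\nu,x)$ of the unit tangent bundle of the round $S^3$ sends a minimal surface to its polar surface, which is again minimal (Lawson~\cite{Law}). We will see that this persists for a larger class of metrics. An algebraic curvature tensor $R$ on $\R^4$ with positive sectional curvature defines a metric on $S^3$ by
$$
g_R=k/\det k,\qquad k_x(w,w)=R(x,w,x,w).
$$
By work of Hangan~\cite{Han} and Ambrozio, Marques and Neves~\cite[Theorem 9.8]{AMN}, these are the metrics for which all equators are minimal; see also~\cite{Amb}. After a linear change of coordinates $R$ is Einstein (Lemma \ref{einstein}). In \S2 we prove the following.

\begin{mainthm}
Let $n\geq2$ and $q\geq1$. The systems $\M_{g,\X}$ and $\M_{g',\X'}$ of $n$-dimensional pseudosolitons in two oriented $(n+q)$-manifolds are equivalent if and only if $(M,g,\X)$ and $(M',g',\X')$ are isomorphic.

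Every equivalence is a point equivalence, unless $n=2$, $q=1$ and $(M,g,\X)$ is isomorphic to $(\Gamma\backslash S^3,g_R,0)$, where $R$ is positive and Einstein and $\Gamma\subset SO(4)$ is a finite group which preserves $R$ and acts freely. In that case $\pol$ is an automorphism of the system, and every equivalence is either a point equivalence or the composition of $\pol$ with one.
\end{mainthm}

No completeness or analyticity is assumed. Taking $\X'=0$ gives the theorem of~\cite{HM} in every codimension, together with the uniqueness of the second metric (Corollary \ref{cor}). The main step is Theorem \ref{local}, which classifies the equivalences between arbitrary open subsets of $U$ and $U'$. Most of the work concerns surfaces in $3$-manifolds.

The exceptional metrics include all left-invariant metrics on $S^3$, so minimal surfaces in these spaces have minimal polar surfaces. A duality for minimal surfaces in the Heisenberg group has been constructed, using spinors, by Kobayashi~\cite{Kob}. The restriction $n\geq2$ cannot be removed, as we explain in \S\ref{curves}.

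All objects are smooth, and $M$ and $M'$ are connected and oriented.

\section{Equivalence of pseudosoliton equations}

We assume $n\geq2$ until \S\ref{curves}.

\subsection{Pseudosolitons via frames}
Let $F$ be the bundle of positive orthonormal frames $(e_r)$ of $M$. Its tautological forms $\omega_r$ and Levi-Civita forms $\omega_{rs}$ satisfy $De_s=\sum_r e_r\omega_{rs}$. Put $X_r=g(\X,e_r)$ and
$$
\phi_{rs}=\omega_{rs}+X_r\omega_s-X_s\omega_r .
$$
Then
\begin{equation}\label{weyl}
\d\omega_r=-\sum_s\phi_{rs}\wedge\omega_s+\X^\flat\wedge\omega_r ,
\end{equation}
and the forms $\d\phi_{rs}+\sum_t\phi_{rt}\wedge\phi_{ts}$ are semibasic over $M$. A gauge change multiplies the $\omega_r$ by $e^{-u}$ and fixes the $\phi_{rs}$.

Let $\tau:U\to M$ be the bundle of oriented $n$-planes. We map $F$ to $U$ by taking the span of $e_1,\dots,e_n$, and we index the other $q$ vectors by $\mu$. The ideal $\M_{g,\X}$ on $U$ is generated by
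$$
\omega_\mu,\qquad \d\omega_\mu,\qquad \varphi_\mu=\sum_{i=1}^n(-1)^{i-1}\phi_{\mu i}\wedge\hat\omega_i ,
$$
where $\hat\omega_i$ is $\omega_1\wedge\dots\wedge\omega_n$ with $\omega_i$ omitted. It depends neither on the choice of local frames nor on the gauge. On the Gauss lift of a submanifold, $\omega_\mu$ vanishes and $\varphi_\mu$ is $n\,g(\HH+\X,e_\mu)$ times the volume form. So the integral $n$-manifolds transverse to the fibres of $\tau$ are the lifts of pseudosolitons.

If $q=1$, we call the normal vector $e_0$, take $(e_0,\dots,e_n)$ positive, identify $U$ with the unit tangent bundle, and write $\theta=\omega_0$ and $\varphi=\varphi_0$. Then $\M_{g,\X}$ is the system of~\cite{HM}.

Let $\D\subset TU$ be the contact distribution $\{\omega_\mu=0\}$ and let $V=\ker\tau_*\subset\D$. A \emph{local equivalence} is a diffeomorphism $\psi$ between open subsets of $U$ and $U'$ which identifies the ideals. We use $\psi$ to regard primed objects as living on $U$. Comparing the $1$-forms in the two ideals gives $\D'=\D$.

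\begin{lemma}\label{point}
A local equivalence with $V'=V$ is locally a point equivalence. A global equivalence with $V'=V$ is a point equivalence.
\end{lemma}

\begin{proof}
Locally $\psi$ covers a diffeomorphism $\chi$. If $\psi$ is global, so is $\chi$, because the fibres are connected. Since $\tau_*\D_P=P$, we have $\psi(P)=\pm\chi_*P$. So we may assume that $\psi$ is the identity.

The $2$-jets of submanifolds tangent to $P\subset T_pM$ which satisfy \eqref{soli} correspond to the integral $n$-planes transverse to $V$. They form an affine space modelled on the $g$-trace-free elements of $S^2P^*\otimes T_pM/P$. Hence $g$ and $g'$ are proportional on $P$, for an open set of planes $P$.

Take independent vectors $w,w_0$ in one such plane. Every vector near $w$ lies together with $w_0$ in a nearby plane, so the ratio of the quadratic forms $g'$ and $g$ is constant near $w$. Thus $g'$ is a multiple of $g$ at $p$. After a gauge change $g'=g$. Now \eqref{soli} gives $\X-\X'\in P$ for an open set of $P$, whence $\X=\X'$.
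\end{proof}

\subsection{Ambient dimension at least four}
For $q\geq2$ the next lemma is B\"acklund's theorem on contact transformations. For $q=1$ compare the theory of neo-classical Poincar\'e-Cartan forms in~\cite{BGG}.

\begin{lemma}\label{vertical}
If $n+q\geq4$, every local equivalence satisfies $V'=V$.
\end{lemma}

\begin{proof}
The forms $\omega_i$ and $\phi_{\mu i}$ identify $\D_P$ with $P\oplus\operatorname{Hom}(P,P^\perp)$, and $V$ with the second summand. Up to sign, the Levi bracket $\D\times\D\to TU/\D$ is
$$
\big((x,y),(\tilde x,\tilde y)\big)\mapsto y\tilde x-\tilde yx .
$$
Bracketing with $(x,y)$ has rank $q$ if $x\neq0$, and has the rank of $y$ if $x=0$. So for $q\geq2$ the space $V$ is spanned by the vectors of rank one. It is therefore determined by $\D$.

Let $q=1$ and $n\geq3$, and restrict all forms to $\D$. We have $\varphi'=\gamma\varphi+\beta\wedge\d\theta$ with $\beta$ of degree $n-2$. Since $\varphi\wedge\d\theta=\varphi'\wedge\d\theta=0$, we get $\beta\wedge(\d\theta)^2=0$. As in~\cite{HM}, the Lefschetz isomorphism $\Lambda^{n-2}\D^*\to\Lambda^{n+2}\D^*$ gives $\beta=0$. So $\varphi'$ is a nonzero multiple of $\varphi$. Viewing $y$ as an element of $P$, we have
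$$
\varphi\big((x_1,y_1),\dots,(x_n,y_n)\big)=\tfrac{\d}{\d t}\big|_{t=0}\det(x_1+ty_1,\dots,x_n+ty_n).
$$
As $n\geq3$, the contraction of $\varphi$ with both $(x,y)$ and $(\tilde x,\tilde y)$ vanishes exactly when
$$
x\wedge\tilde x=0,\qquad x\wedge\tilde y+y\wedge\tilde x=0 .
$$
The space of solutions $(\tilde x,\tilde y)$ has dimension $2$ if $x\neq0$, and dimension at least $n$ if $x=0$. Thus $\varphi$ determines $V$.
\end{proof}

\subsection{Minimal planes and projective duality}\label{duality}
From now until \S\ref{globalsec} let $n=2$ and $q=1$.

Let $E$ be a $4$-dimensional real vector space with a volume form, and let $S(E)$ be the sphere of rays in $E$. Let $R$ be a quadratic form on $\Lambda^2E$. Only its values on decomposable bivectors will matter, so it may be viewed as an algebraic curvature tensor. For $x\neq0$, the space $E/\R x$ carries a volume form and the quadratic form $k_x(w)=R(x\wedge w)$. The expression
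$$
g_R=k/\det k
$$
is invariant under scaling $x$. It defines a Riemannian metric on the open subset of $S(E)$ where $k_x$ is positive definite. The volume form gives an isomorphism $*:\Lambda^2E^*\to\Lambda^2E$. We put $R^*=R\circ *$ and write $k^*$ for the associated forms on $S(E^*)$.

The following lemma is essentially contained in~\cite{Han,AMN}. It uses the classical description of Killing tensors~\cite{Tho}: a symmetric $2$-tensor $k$ on a connected open subset of $\R^3$ satisfies $(\partial_wk)(w,w)=0$ if and only if $k_x(w,w)$ is a quadratic form in $(w,x\times w)$ with constant coefficients.

\begin{lemma}\label{hangan}
Let $g$ be a metric on a connected open subset of an affine chart of $S(E)$. Let $\hat\nabla$ be the torsion-free connection whose geodesics are the lines and which preserves the volume form of $g$. Then $g=g_R$ for some $R$ if and only if $(\hat\nabla_wg)(w,w)=0$ for all $w$. In that case the mean curvature of a surface vanishes at a point if and only if its affine second fundamental form is $g$-trace-free there.
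\end{lemma}

\begin{proof}
We have $\hat\nabla_wY=\partial_wY+\d f(w)Y+\d f(Y)w$ with $e^{4f}=\sqrt{\det g}$. Put $k=e^{-4f}g$, which is equivalent to $g=k/\det k$. Then
$$
(\hat\nabla_wg)(w,w)=e^{4f}(\partial_wk)(w,w),
$$
and the first claim follows.

Write $\hat\nabla=D+G$. The hypotheses say that $g(G(w,w),w)=0$ and $\operatorname{tr}G(w,\cdot)=0$. Polarising the first identity and taking a trace gives $\sum_rG(e_r,e_r)=0$. Hence $g(G(e_1,e_1)+G(e_2,e_2),e_0)=0$. So the second fundamental forms of a surface with respect to $D$ and $\hat\nabla$ have the same trace. The one for $\hat\nabla$ is the affine second fundamental form.
\end{proof}

The bundle $U$ of $S(E)$ consists of the pairs of rays $(x,\xi)\in S(E)\times S(E^*)$ with $\xi(x)=0$. \emph{Projective duality} is the map $\delta(x,\xi)=(\xi,x)$ to the corresponding bundle of $S(E^*)$.

\begin{proposition}\label{dual}
On the open set where $k_x$ and $k^*_\xi$ are both positive definite, $\delta$ is an equivalence from $\M_{g_R,0}$ to $\M_{g_{R^*},0}$.
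\end{proposition}

\begin{proof}
The differentials $(\d x,\d\xi)$ identify $\D$ with $P\oplus P^*$, where $P=\ker\xi/\R x$ and $P^*=\ker x/\R\xi$. The tangent plane to the lift of a surface is the graph of a symmetric map $P\to P^*$. Up to sign, this map is the affine second fundamental form.

For a positive definite form $\kappa$ on $P$, let $\mathcal I(\kappa)$ be the space of $2$-forms on $\D$ which vanish on the graphs of all $\kappa$-trace-free symmetric maps. In $\kappa$-orthonormal coordinates $x_1,x_2$ and dual coordinates $\xi_1,\xi_2$, it is spanned by
$$
\xi_1\wedge x_1+\xi_2\wedge x_2,\qquad \xi_1\wedge x_2-\xi_2\wedge x_1 .
$$
It depends only on the conformal class of $\kappa$. It is unchanged if we exchange the roles of $(P,\kappa)$ and $(P^*,\kappa^{-1})$. By Lemma \ref{hangan}, $\M_{g_R,0}$ is generated by the contact form and $\mathcal I(k_x|_P)$.

Choose a unimodular basis $x,w_1,w_2,w_3$ of $E$ with dual basis $x^*,w_1^*,w_2^*,\xi$. Then
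$$
*\big(\xi\wedge(\xi_1w_1^*+\xi_2w_2^*)\big)=\pm\,x\wedge(\xi_2w_1-\xi_1w_2).
$$
So $k^*_\xi|_{P^*}$ is the adjugate of $k_x|_P$, which is a positive multiple of its inverse. The two ideals therefore agree.
\end{proof}

Call $R$ \emph{positive} if it is positive on nonzero decomposable bivectors. Then $g_R$ is defined on all of $S(E)$. Given an inner product on $E$ which induces the volume form, call $R$ \emph{Einstein} if $R(*\beta)=R(\beta)$ for all decomposable $\beta$. By the Singer-Thorpe criterion this is the usual condition on curvature tensors. If $R$ is positive and Einstein, the inner product identifies $R^*$ with $R$ and $\delta$ with $\pol$. Thus \emph{$\pol$ is an automorphism of $\M_{g_R,0}$}.

\begin{lemma}\label{einstein}
A positive $R$ is Einstein for some inner product which is invariant under all elements of $SL(E)$ preserving $R$.
\end{lemma}

\begin{proof}
On the symmetric space of inner products with the given volume form, consider the trace $s=\sum_{i<j}R(w_i\wedge w_j)$, where $(w_i)$ is an orthonormal basis. Along a geodesic it has the form
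$$
\sum_{i<j}e^{t(\lambda_i+\lambda_j)}R(w_i\wedge w_j),\qquad \sum_i\lambda_i=0,\quad\lambda\neq0 .
$$
The two largest $\lambda_i$ have positive sum. By positivity, $s$ is therefore proper and strictly convex along geodesics. So it has a unique minimum, which is invariant. At the minimum, the choice $\lambda=(1,1,-1,-1)$ gives $R(w_1\wedge w_2)=R(w_3\wedge w_4)$ for every orthonormal basis.
\end{proof}

\begin{remark}
Take for $E$ the quaternions. The map $x\wedge w\mapsto\Im(\bar xw)$ is a multiple of the projection to one eigenspace of $*$. So each positive definite form $Q$ on the imaginary quaternions gives a positive Einstein tensor $R(x\wedge w)=Q(\Im(\bar xw))$. The resulting $g_R$ are all the left-invariant metrics on $S^3$.
\end{remark}

\subsection{The three-dimensional case}
We now show that, outside flat space, projective duality accounts for all local equivalences with $V'\neq V$. Fix a local equivalence $\psi$ and let $W\subset U$ be the open set where $V'\neq V$. Put
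$$
\omega=\omega_1+i\omega_2,\qquad \pi=\phi_{01}-i\phi_{02},\qquad\rho=\phi_{12},\qquad\Psi=\pi\wedge\omega .
$$
The form $\Psi$ is defined on $U$. The ideal is generated by $\theta$, $\Re\Psi$ and $\Im\Psi=\varphi$. The first lemma refines the argument of~\cite{HM}.

\begin{lemma}\label{closed}
The form $\X^\flat$ is closed on $\tau(W)$. Near each point of $W$ we can arrange that
$$
\X=0,\qquad\X'=0,\qquad\theta'=\theta,\qquad\Psi'=\Psi,
$$
by gauge changes and, if necessary, by reversing the orientations of $M'$ and of its planes.
\end{lemma}

\begin{proof}
From \eqref{weyl} we obtain
$$
\d\theta=-\Re\Psi+\X^\flat\wedge\theta,\qquad \d\omega=\bar\pi\wedge\theta+(i\rho+\X^\flat)\wedge\omega ,
$$
and $\d\pi+i\rho\wedge\pi$ is semibasic. Hence $\d\Psi\equiv\X^\flat\wedge\Psi$ modulo $\theta$. Since $\Psi\wedge\Psi=0$, the form $\Xi=\theta\wedge\Im\Psi$ satisfies $\d\Xi=2\X^\flat\wedge\Xi$.

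Write $\theta'=f\theta$. On $\D$, the form $\Psi'$ is a complex combination of $\Psi$ and $\bar\Psi$ with square zero and real part $f\Re\Psi$. So it equals $f\Psi$ or $f\bar\Psi$ there, and $\Xi'=\pm f^2\Xi$. Consequently
$$
\sigma=\X'^\flat-\X^\flat-\d\log|f|
$$
satisfies $\sigma\wedge\Xi=0$. As $\Im\Psi$ is nondegenerate on $\D$, we get $\sigma=\lambda\theta$ for a function $\lambda$.

On $\D$, the form $\d\X^\flat$ is a multiple of $\omega\wedge\bar\omega$, so its product with $\d\theta$ vanishes. The same holds for $\d\X'^\flat$. Therefore $\lambda(\d\theta)^2=0$ on $\D$, and $\sigma=0$. In particular $\d\X^\flat=\d\X'^\flat$ as forms on $U$.

The form $\Psi$ defines a complex structure on $\D$ for which $V$ and $V'$ are complex lines. On $W$ they span $\D$. The kernel of $\d\X^\flat=\d\X'^\flat$ then contains the hyperplane $\D$, so this $2$-form vanishes.

We may thus take $\X=0$ and $\X'=0$ locally, and then $f$ is constant. Rescaling $g'$ and adjusting orientations gives $f=1$ and $\Psi'=\Psi$ on $\D$. Both forms annihilate the Reeb field of $\theta=\theta'$, so they are equal.
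\end{proof}

From now on let $\X=0$, and put $\ell=e_1-ie_2$. Expressing the curvature of a $3$-manifold by its Ricci tensor, we find the structure equations
\begin{equation}\label{struc}
\begin{aligned}
\d\omega&=\bar\pi\wedge\theta+i\rho\wedge\omega,\\
\d\pi&=-i\rho\wedge\pi+A\,\omega\wedge\bar\omega+\theta\wedge(B\omega+C\bar\omega),
\end{aligned}
\end{equation}
where
$$
A=\tfrac12\Ric(e_0,\ell),\qquad B=\tfrac12\Ric(\ell,\ell),\qquad C=\tfrac12\Ric(e_0,e_0).
$$
On the frames over $W$, define a complex function $z$ by
$$
V'=\{\theta=0,\ \pi+z\omega=0\}.
$$

\begin{lemma}\label{zeq}
For some function $y$ we have
\begin{gather}
\d z+2i\rho z=A\bar\omega-B\theta+y\pi,\label{z1}\\
|z|^2+C>0,\label{z2}\\
\bar zB+z\bar B=\tfrac12(D_{e_0}\Ric)(e_0,e_0).\label{z3}
\end{gather}
\end{lemma}

\begin{proof}
Normalise as in Lemma \ref{closed} and work on the fibre product $F\times_UF'$. There $\theta$, $\rho$, $\rho'$ and the real and imaginary parts of $\omega$ and $\pi$ form a coframe. Since $\Psi'=\Psi$, the forms $\omega',\pi'$ are combinations of $\omega,\pi$. We call such combinations \emph{of type $(1,0)$}. Write $\omega'=a\omega+b\pi$. Then $b\neq0$ and $z=a/b$. Put
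$$
\alpha=\d a+i(\rho-\rho')a,\qquad\beta=\d b-i(\rho+\rho')b .
$$
Differentiating $\omega'$ and using \eqref{struc} on both manifolds gives
\begin{equation}\label{cartan}
(\alpha-bA\bar\omega+bB\theta)\wedge\omega+\beta\wedge\pi=(\bar\pi'-a\bar\pi+bC\bar\omega)\wedge\theta .
\end{equation}
The left side lies in the ideal generated by $\omega$ and $\pi$. The right side is a combination of $\bar\omega\wedge\theta$ and $\bar\pi\wedge\theta$. So both sides vanish. From the right side and $\Psi'=\Psi$ we get
\begin{equation}\label{piprime}
\pi'=\bar a\pi-C\bar b\omega,\qquad |a|^2+C|b|^2=1 .
\end{equation}
Thus $|z|^2+C=|b|^{-2}$, which proves \eqref{z2}. From the left side and Cartan's lemma, $\beta$ and $\alpha-bA\bar\omega+bB\theta$ are of type $(1,0)$.

By \eqref{piprime} we have $\omega=\bar a\omega'-b\pi'$. So we may exchange the two manifolds, replacing $(a,b,\alpha)$ by $(\bar a,-b,\bar\alpha)$. The second identity in \eqref{piprime} then yields
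\begin{equation}\label{CC}
C'=C .
\end{equation}
Moreover $\bar\alpha+bA'\bar\omega'-bB'\theta$ is of type $(1,0)$. Hence the $(1,0)$-part of $\alpha$ is a multiple of $\omega'$, say $s(\pi+z\omega)$. Inserting this in \eqref{cartan} gives $\beta=s\omega+t\pi$ for some function $t$. Therefore
$$
\d z+2i\rho z=\frac{\alpha-z\beta}{b}=A\bar\omega-B\theta+\frac{s-zt}{b}\,\pi ,
$$
which is \eqref{z1}.

Finally, $\d\log|b|=\Re(\beta/b)$ has no $\theta$-component. So neither has $\d(|z|^2+C)$. By \eqref{z1}, this is \eqref{z3}.
\end{proof}

Let $\partial,\bar\partial$ be the complex vector fields on $F$ dual to $\pi,\bar\pi$ in the coframe $(\theta,\omega,\bar\omega,\pi,\bar\pi,\rho)$. They are tangent to the fibres of $F\to M$, and
\begin{equation}\label{dbar}
\bar\partial\ell=0,\qquad\bar\partial\bar\ell=e_0,\qquad\bar\partial e_0=-\tfrac12\ell,\qquad\bar\partial z=0 .
\end{equation}
If $g$ has constant curvature $K$, then $A=B=0$, $C=K$ and $2i\,\d\rho=\pi\wedge\bar\pi-K\omega\wedge\bar\omega$. The exterior derivative of \eqref{z1} is then
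$$
z(\pi\wedge\bar\pi-K\omega\wedge\bar\omega)=(\d y+i\rho y)\wedge\pi+Ky\,\theta\wedge\bar\omega .
$$
So in constant curvature
\begin{equation}\label{const}
Kz=0,\qquad\bar\partial y=-z .
\end{equation}

\begin{lemma}\label{poly}
Let $v\in W$ and $p=\tau(v)$. Either $g$ is flat near $p$, or there is a real trace-free symmetric tensor field $T$ near $p$ such that $z=iT(\ell,\ell)$ near $v$. In the second case
\begin{equation}\label{DT}
(D_wT)(\ell,\ell)=\tfrac12\Ric(w\times\ell,\ell).
\end{equation}
\end{lemma}

\begin{proof}
Choose a geodesic ball $N$ about $p$ and a connected neighbourhood $O_p$ of $v$ in the fibre $U_p$. Take them so small that the radial parallel translates $O_{\tilde p}$, $\tilde p\in N$, lie in $W$. Call $\tilde p$ \emph{good} if $z=iT(\ell,\ell)$ over $O_{\tilde p}$ for some real symmetric form $T$. Since $\ell$ is null, $T$ may be taken trace-free, and it is then unique.

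We have $e_0\times\ell=i\ell$, and hence $i\,w\times\ell=g(w,\ell)e_0-g(w,e_0)\ell$. By \eqref{z1}, the derivative of $z$ along the horizontal lift of $w$ is
$$
A\,g(w,\ell)-B\,g(w,e_0)=\tfrac i2\Ric(w\times\ell,\ell).
$$
This is $i$ times a real quadratic form in $\ell$. Integrating along radial geodesics, we see that if one point of $N$ is good, then all are, and \eqref{DT} holds.

Suppose that the trace-free part of $\Ric$ is nonzero at some $\tilde p\in N$. Then $B\neq0$ on a dense subset of the fibre over $\tilde p$. By \eqref{dbar}, the operator $\bar\partial^4$ annihilates every cubic form in $e_0$. Also
$$
\bar\partial^4\big(S(\bar\ell,\bar\ell)\big)=\tfrac32S(\ell,\ell)
$$
for every complex symmetric form $S$. In particular $\bar\partial^4\bar B=\frac32B$. Since $\bar\partial B=\bar\partial z=0$, applying $\bar\partial^4$ to \eqref{z3} gives
\begin{equation}\label{real}
\bar\partial^4\bar z=-\tfrac32z .
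\end{equation}
It follows that $\partial^5z=0$.

Consider the functions on the frames over $O_{\tilde p}$ which have the same homogeneity as $z$ under rotations about $e_0$ and are annihilated by $\bar\partial$ and $\partial^5$. By the commutation relations of $\mathfrak{so}(3)$, such a function and its first four $\partial$-derivatives satisfy a closed first order linear system. So these functions form a complex vector space of dimension at most five. It contains the five-dimensional space of functions $S(\ell,\ell)$ with $S$ complex, symmetric and trace-free. Hence $z=S(\ell,\ell)$. Now \eqref{real} reads $\bar S=-S$, and $\tilde p$ is good.

If there is no such $\tilde p$, then $N$ has constant curvature. By \eqref{const}, either $N$ is flat or $z=0$.
\end{proof}

\begin{lemma}\label{planes}
Suppose $z=iT(\ell,\ell)$ near $v$, with $T$ as above. Then a neighbourhood of $\tau(v)$ can be identified with an open subset of $S(E)$ in such a way that $g=g_R$ for some $R$, and the leaves of $V'$ near $v$ are the lifts of planes.
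\end{lemma}

\begin{proof}
Define a torsion-free connection $\hat\nabla=D+G$ by
$$
G(w_1,w_2)=w_1\times Tw_2+w_2\times Tw_1 .
$$
As $T$ is symmetric, $\operatorname{tr}G(w,\cdot)=0$. Also $g(G(w,w),w)=0$. So $\hat\nabla$ preserves the volume form, and $(\hat\nabla_wg)(w,w)=0$.

The distribution $V'\subset\D$ is integrable and transverse to $V$, so its leaves are lifts of surfaces. If $h$ is the second fundamental form of such a surface, then on its lift
$$
\pi=\tfrac12h(\ell,\ell)\,\omega+\tfrac12h(\ell,\bar\ell)\,\bar\omega .
$$
Thus $h$ is trace-free and $h(\ell,\ell)=-2iT(\ell,\ell)$. The quadratic form
$$
g(G(w,w),e_0)=2T(e_0\times w,w)
$$
on $e_0^\perp$ is trace-free too, and its value at $\ell$ is $2iT(\ell,\ell)$. So it equals $-h$, and the surfaces are totally geodesic for $\hat\nabla$.

Consequently, at each point near $\tau(v)$ there is an open set of planes $P$ such that the curvature of $\hat\nabla$ maps $P\times P\times P$ into $P$. The same is then true of its projective Weyl tensor. Contracting the skew pair of indices of that tensor with the volume form, we obtain a trace-free tensor $Q^{rs}{}_t$ which is symmetric in $r,s$. The condition says that $Q^{rs}{}_t\xi_r\xi_s$ is proportional to $\xi_t$ for an open set of covectors $\xi$, hence for all $\xi$. So $Q^{rs}{}_t\xi_r\xi_s=l(\xi)\xi_t$ with $l$ linear. Taking the divergence in $\xi$ gives $l=0$.

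By Weyl's theorem~\cite{Wey}, a torsion-free connection in dimension at least three with vanishing projective Weyl tensor has local coordinates in which its geodesics are lines. In such coordinates our surfaces are planes, and Lemma \ref{hangan} gives $g=g_R$.
\end{proof}

We can now classify the local equivalences.

\begin{theorem}\label{local}
Let $n\geq2$ and let $\psi$ be a local equivalence from $\M_{g,\X}$ to $\M_{g',\X'}$. If $n+q\geq4$, then $\psi$ is locally a point equivalence. If $n+q=3$, then near each point at which $V'\neq V$, and up to point equivalences on both sides, $\psi$ is one of the following maps.
\begin{enumerate}
\item[(i)] The map $(x,\nu)\mapsto(x+\Phi(\nu),\nu)$ for Euclidean $\R^3$ with $\X=\X'=0$, where $\Phi$ is a minimal surface parametrised by its Gauss map.
\item[(ii)] The projective duality $\delta$ from $\M_{g_R,0}$ to $\M_{g_{R^*},0}$, for some $R$.
\end{enumerate}
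Conversely, the maps {\rm(i)} and {\rm(ii)} are local equivalences.
\end{theorem}

\begin{proof}
The first statement follows from Lemmas \ref{point} and \ref{vertical}. Let $n+q=3$ and $v\in W$, and normalise as in Lemma \ref{closed}.

Suppose $g$ is flat near $\tau(v)$. By \eqref{CC} so is $g'$, and we may work in $\R^3\times S^2$. By \eqref{piprime},
$$
|\d\nu'|^2=|\pi'|^2=|\pi|^2=|\d\nu|^2 .
$$
So $\nu'$ is obtained from $\nu$ by a local isometry of $S^2$, and we may assume $\nu'=\nu$. Write $x'=x+\Phi$. Since $\theta=\langle\nu,\d x\rangle$, the equation $\theta'=\theta$ means $\langle\nu,\d\Phi\rangle=0$. Then $h=\langle\nu,\Phi\rangle$ satisfies $\d h=\langle\Phi,\d\nu\rangle$. So $h$ depends only on $\nu$, and $\Phi=h\nu+\operatorname{grad}h$.

Up to a constant factor, $\varphi$ is $\det(\nu,\d\nu,\d x)$. Hence $\varphi'-\varphi$ is a constant multiple of $(\Delta h+2h)$ times the area form of $S^2$. It lies in the ideal if and only if $\Delta h+2h=0$. This says that the symmetric endomorphism $\d\Phi=\operatorname{Hess}h+h\operatorname{Id}$ is trace-free. It is nonzero because $v\in W$, and hence invertible. So $\Phi$ is a minimal immersion with Gauss map $\nu$. This gives (i) and its converse.

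Otherwise Lemmas \ref{poly} and \ref{planes} apply. Then $g=g_R$, and $V'$ is tangent to the fibres of $(x,\xi)\mapsto\xi$. So the contact map $\psi\circ\delta^{-1}$ preserves fibres. We use it to identify $M'$ locally with an open subset of $S(E^*)$.

By the proof of Proposition \ref{dual}, the integral planes transverse to $V'$ are the graphs of those symmetric maps $P^*\to P$ which are trace-free for the positive definite form $k^*_\xi|_{P^*}$. As in the proof of Lemma \ref{point}, the forms $k^*$ and $g'$ are proportional on an open set of planes, and so $k^*$ is a positive multiple of $g'$. Thus $g_{R^*}$ is defined there. By Proposition \ref{dual} and Lemma \ref{point}, $\psi\circ\delta^{-1}$ is a point equivalence. This gives (ii), whose converse is Proposition \ref{dual}.
\end{proof}

\subsection{Global equivalences}\label{globalsec}

\begin{theorem}\label{global}
Let $n\geq2$ and $q\geq1$. The systems $\M_{g,\X}$ and $\M_{g',\X'}$ of $n$-dimensional pseudosolitons in two oriented $(n+q)$-manifolds are equivalent if and only if $(M,g,\X)$ and $(M',g',\X')$ are isomorphic.

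Every equivalence is a point equivalence, unless $n=2$, $q=1$ and $(M,g,\X)$ is isomorphic to $(\Gamma\backslash S^3,g_R,0)$, where $R$ is positive and Einstein and $\Gamma\subset SO(4)$ is a finite group which preserves $R$ and acts freely. In that case $\pol$ is an automorphism of the system, and every equivalence is either a point equivalence or the composition of $\pol$ with one.
\end{theorem}

\begin{proof}
Isomorphisms induce equivalences, so it suffices to prove the second paragraph. The polar map commutes with $SO(4)$. By \S\ref{duality} it is therefore an automorphism in the exceptional case. Let $\psi:U\to U'$ be an equivalence which is not a point equivalence. By Lemmas \ref{point} and \ref{vertical}, we have $n=2$, $q=1$ and $W\neq\emptyset$.

\emph{Step 1: $W$ is a union of fibres.} Let $p\in\tau(W)$, take $\X=0$ near $p$, and let $\Omega$ be a component of $W\cap U_p$. At a boundary point of $\Omega$ we have $V'=V$, so $|z|\to\infty$ there.

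Suppose $g$ is flat near $p$. Then $z\neq0$ by \eqref{z2}, so $\log|z|^2$ attains a minimum on $\Omega$. But \eqref{const} gives
$$
\bar\partial\partial\log|z|^2=\bar\partial(y/z)=-1 .
$$
This is impossible, since $\bar\partial\partial$ acts on functions on $U_p$ as one quarter of the Laplacian.

By Lemma \ref{poly}, we therefore have $z=iT(\ell,\ell)$ on $\Omega$. The form $T$ on $T_pM$ is locally constant on $\Omega$, hence constant. So $z$ is bounded, $\Omega$ has no boundary, and $\Omega=U_p$.

Applying this to $\psi^{-1}$ shows that $W$ is also a union of leaves of $V'$. These leaves are $2$-spheres.

\emph{Step 2: $M$ is covered by $S(E)$.} Let $M_1$ be a component of $\tau(W)$. By Lemma \ref{planes}, it is covered by charts in which the leaves of $V'$ project to planes. The transition maps preserve planes, so they are projective. Let $\dev:\tilde M_1\to S(E)$ be the resulting developing map on the universal cover. Fix $p\in M_1$ and put
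$$
Z=\{(v,\tilde v)\in U_p\times U:\ \tilde v\text{ lies on the leaf of $V'$ through }v\}.
$$
This is an $S^2$-bundle over $S^2$, so it is compact and simply connected. Hence the map $(v,\tilde v)\mapsto\tau(\tilde v)$ lifts to a map $j:Z\to\tilde M_1$. The diagonal is sent to a single point, which develops to some $x_0\in S(E)$.

For fixed $v$, the map $\dev\circ j$ immerses a $2$-sphere into the great sphere through $x_0$ determined by $v$. It is therefore a diffeomorphism onto that great sphere. We obtain a homeomorphism
$$
Z\cong\{(x,\xi)\in S(E)\times S(E^*):\ \xi(x)=\xi(x_0)=0\},
$$
under which $\dev\circ j$ is the projection to $x$. This projection is onto and has connected fibres. The fibres of $\dev$ are discrete, so $j$ descends to a continuous section of $\dev$. The image of this section is open and compact, so it is all of $\tilde M_1$. Thus $\dev$ is a diffeomorphism.

It follows that $M_1$ is compact. Hence $W=U$ and $M=M_1=\Gamma\backslash S(E)$ for a finite group $\Gamma\subset SL(E)$.

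\emph{Step 3: the metric.} By Lemma \ref{closed}, $\X^\flat$ is closed on $M$. It is exact because $\Gamma$ is finite, so we may take $\X=0$ globally. By Lemma \ref{planes}, the lift of $g$ to $S(E)$ is locally of the form $g_R$. The restriction of $g_R$ to any open set determines $R$ on decomposable bivectors. So a single $R$ serves everywhere, and it is positive and $\Gamma$-invariant. Lemma \ref{einstein} provides an inner product for which $R$ is Einstein and $\Gamma\subset SO(4)$.

\emph{Step 4: the equivalence.} Fix any identification of $(M,g,\X)$ with a space $(\Gamma\backslash S^3,g_R,0)$ as in the statement. By Steps 1 and 2, $\psi$ and $\pol$ determine global tensor fields $T$ and $T_0$, and both satisfy \eqref{DT}. So $T-T_0$ is parallel and trace-free. If it were nonzero, the de Rham decomposition theorem would split a line off the compact universal cover. Hence $T=T_0$, which means that $\psi$ and $\pol$ pull the vertical distributions back to the same distribution. By Lemma \ref{point}, $\psi\circ\pol^{-1}$ is a point equivalence.
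\end{proof}

\begin{corollary}\label{cor}
Let $n\geq2$ and $q\geq1$. The system $\M_{g,\X}$ is equivalent to the system of minimal $n$-submanifolds of $(M',g')$ if and only if $\X^\flat=\d u$ for some function $u$ such that $(M',g')$ is isometric to $(M,e^{-2u}g)$.
\end{corollary}

\begin{proof}
Take $\X'=0$ in Theorem \ref{global}.
\end{proof}

\subsection{The case of curves}\label{curves}
For $n=1$ the ideal records only the foliation of $U$ by lifted solution curves, and Theorem \ref{global} fails in every dimension. For example, the Euclidean metric and the Klein metric on the unit ball give the same ideal, but they are not homothetic. Non-gradient fields on $S^2$ whose pseudosolitons are the great circles are described in~\cite{HM}. We do not classify the equivalences for $n=1$. For genuine solitons on a closed manifold, however, the gradient criterion remains true. Note that on a closed manifold a gradient Killing field is zero.

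\begin{proposition}
Let $n=1$, let $M$ be closed of dimension at least two, and let $\X$ be a Killing field. Then $\M_{g,\X}$ is equivalent to the geodesic system of a Riemannian metric if and only if $\X=0$.
\end{proposition}

\begin{proof}
Only necessity needs proof. An equivalence maps the orbits of the flow $D_{\dot\gamma}\dot\gamma=-\X^\perp$ on the unit tangent bundle to the orbits of a geodesic flow on a compact manifold. By Poincar\'e recurrence, the points which are recurrent in both time directions are dense. Since $\X$ is Killing,
$$
\tfrac{\d}{\d s}\,g(\X,\dot\gamma)=-|\X^\perp|^2 .
$$
A monotone function is constant along a recurrent orbit. So $\X^\perp=0$ for a dense set of directions, and $\X=0$.
\end{proof}

\end{document}
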